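\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\tU{\widetilde U}
\def\tX{\widetilde X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

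\title[A homological criterion for geometric realizability]{A homological criterion for the geometric realizability of epimorphisms to curve orbifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F35, 14C21; Secondary 14C30, 14F22, 14H50, 20H10}

\begin{document}

\begin{abstract}
Let $U$ be a Zariski open set of a compact K\"ahler manifold and let $\psi$ be an epimorphism, with finitely generated kernel, from $\pi_1(U)$ onto a curve orbifold group $G$. Cogolludo-Agust\'in and Elduque proved that $\psi$ is induced by a map onto a curve when $G$ has negative Euler characteristic, and that this can fail for every other $G$. We give necessary and sufficient conditions for all $G$. If $G$ is infinite and different from $\ZZ$ and $\ZZ_2*\ZZ_2$, the condition is that the transcendental $2$-cycles of $U$ map to zero in $H_2(G)$. The two exceptions are governed by logarithmic $1$-forms. If $G$ is finite and $U$ is quasi-projective of dimension at least two, the same homological condition decides whether $\psi$ comes from a pencil, and for affine $U$ we determine when base points can be avoided. For plane curve complements and $G\not\cong\ZZ_2*\ZZ_2$ the answer is purely group theoretic. We also finish the classification of the curve orbifold groups which are fundamental groups of plane curve complements.
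\end{abstract}

\maketitle

\section{Introduction}

In this paper $X$ is a connected compact K\"ahler manifold and $U\subset X$ is a non-empty Zariski open set. The compactification is fixed up to bimeromorphic equivalence, and it is projective when $U$ is given as a quasi-projective variety. Homology has integer coefficients.

A surjective holomorphic map $F:U\to C$ onto a smooth quasi-projective curve is \emph{admissible} if it is meromorphic on $X$ and its generic fiber is connected. The multiple fibers of $F$ define an orbifold structure on $C$, and $F$ induces an epimorphism $F_*:\pi_1(U)\to\pi_1^{\orb}(C)$ with finitely generated kernel. The orbifold fundamental groups of smooth quasi-projective curves are called \emph{curve orbifold groups}. Cogolludo-Agust\'in and Elduque posed the converse question.

\begin{problem}[Orbifold Geometric Realizability Problem, {\cite[Problem 1.6]{CE}}]\label{pbm}
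Let $\psi:\pi_1(U)\to G$ be an epimorphism with finitely generated kernel onto a curve orbifold group. When is there an admissible map $F$ which \emph{realizes} $\psi$, in the sense that $F_*$ and $\psi$ agree up to an isomorphism of their targets?
\end{problem}

The sign of the orbifold Euler characteristic depends only on the group $G$, and we write $\chi(G)<0$, $\chi(G)=0$ or $\chi(G)>0$ accordingly. The following result extends work of Catanese \cite{Catanese} on free and surface groups.

\begin{thm}[{\cite[Theorem 1.11 and Section 4]{CE}}]\label{thm:CE}
If $\chi(G)<0$, every $\psi$ as in Problem~\ref{pbm} is realized by a unique admissible map. For each $G$ with $\chi(G)\geq0$, some $\psi$ is not realized.
\end{thm}

This leaves open which epimorphisms are realized when $\chi(G)\geq0$. Sufficient conditions are known for certain plane curve complements: see \cite{CL,ACL} for Euclidean orbifolds, \cite{ACT} for $\ZZ_2*\ZZ_2$, and \cite{Degtyarev} for sextics and the dihedral group of order $6$. Isomorphisms onto $\ZZ$ and $\ZZ_2*\ZZ_2$ are treated in \cite{CE0}. Our aim is to give necessary and sufficient conditions for every $G$. They involve two notions.

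\begin{dfn}[Transcendental cycles]
We denote by $T(U)\subset H_2(U)$ the subgroup of classes whose intersection number with every divisor of $X$ is zero.
\end{dfn}

\begin{dfn}[Pencil]
A \emph{pencil} on $U$ is a non-constant meromorphic map $F:X\dashrightarrow\overline C$ to a smooth projective curve whose generic fiber is irreducible. Its \emph{base locus} $B$ is its set of indeterminacy points in $U$. Pencils which differ by an isomorphism of their targets are identified.
\end{dfn}

A pencil is an admissible map on $U\setminus B$. Since $B$ has codimension at least two, we have $\pi_1(U\setminus B)=\pi_1(U)$, so it makes sense to say that a pencil realizes $\psi$. The admissible maps on $U$ are the pencils with $B=\emptyset$. We write $\psi_*:H_2(U)\to H_2(G)$ for the map induced by $\psi$.

\begin{thm}\label{thm:main}
Let $\psi:\pi_1(U)\to G$ be an epimorphism onto a curve orbifold group, with kernel $K$.
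\begin{enumerate}
\item Let $G$ be infinite and different from $\ZZ$ and $\ZZ_2*\ZZ_2$. Then $\psi$ is realized by an admissible map if and only if $K^{\ab}$ is finitely generated and
\[
\psi_*T(U)=0.
\]
The last condition is automatic if $\chi(G)<0$.
\item Let $G$ be $\ZZ$ or $\ZZ_2*\ZZ_2$. Let $N$ be its maximal infinite cyclic subgroup, $\tU$ the corresponding cover of $U$, and $\alpha\in H^1(\tU,\ZZ)$ the class of $\psi:\pi_1(\tU)\to N\cong\ZZ$. Then $\psi$ is realized by an admissible map if and only if $K^{\ab}$ is finitely generated and $\alpha$ is the class of a logarithmic $1$-form.
\item Let $G$ be finite, and let $U$ be quasi-projective of dimension at least $2$. Then $\psi$ is realized by a pencil if and only if $\psi_*T(U)=0$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} at most one pencil realizes $\psi$. In {\rm(3)}, if one pencil does, then infinitely many do.
\end{thm}

For $\chi(G)<0$, part (1) is Theorem~\ref{thm:CE} with a slightly weaker hypothesis on $K$. The new content is the range $\chi(G)\geq0$. Theorem~\ref{thm:finite} and Remark~\ref{rem:small} extend part (3) to all $U$.

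\begin{rem}
If $U$ is quasi-projective, the Kummer sequence identifies $\Hom(T(U),\QQ/\ZZ)$ with the Brauer group of $U$. Our condition then says that $H^2(G,\QQ/\ZZ)$ maps to zero in this group. For finite $G$ the idea of a Brauer obstruction is classical. It appears in Serre's account \cite{Serre-ico} of Klein's problem of pulling back a given extension of fields from $\PP^1\to\PP^1/G$, and we use that argument in Section~\ref{ss:finite}. Problem~\ref{pbm} requires in addition connected fibers, exact multiplicities, and the absence of base points.
\end{rem}

When $G$ is finite, base points cannot be avoided in general. On affine varieties we can say exactly when they can. For an embedding $\rho:G\to\PGL_2(\CC)$, let $P_\rho\to U$ be the $\PP^1$-bundle with monodromy $\rho\circ\psi$.

\begin{thm}\label{thm:affine}
Let $U$ be a smooth affine variety of dimension at least $2$, and let $\psi:\pi_1(U)\to G$ be an epimorphism onto a finite curve orbifold group. The following are equivalent.
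\begin{enumerate}
\item[(a)] $\psi$ is realized by an admissible map.
\item[(b)] $\psi$ is realized by families of pairwise distinct admissible maps with arbitrarily many parameters.
\item[(c)] For some $\rho$, the bundle $P_\rho$ has an algebraic section.
\end{enumerate}
If $\dim U\leq3$, they are also equivalent to:
\begin{enumerate}
\item[(d)] For some $\rho$, $P_\rho\cong\PP(E)$ for a vector bundle $E$ with $c_2(E)=0$ in $\CH^2(U)$.
\end{enumerate}
These conditions hold if $G$ is cyclic, and also if $\dim U=2$ and $\psi_*H_2(U)=0$.
\end{thm}

For finite $G$ and non-affine $U$ we do not give a criterion for avoiding base points. Example~\ref{ex:jouanolou} shows that no criterion valid for all $U$ can be expressed in terms of homotopy type, mixed Hodge structures and Chow groups.

For plane curve complements the answer depends only on the groups.

\begin{thm}\label{thm:plane}
Let $\cC\subset\PP^2$ be a curve, and let $\psi:\pi_1(\PP^2\setminus\cC)\to G$ be an epimorphism with finitely generated kernel onto a curve orbifold group $G\not\cong\ZZ_2*\ZZ_2$. Then $\psi$ is realized by an admissible map if and only if the induced map $H_2(\pi_1(\PP^2\setminus\cC))\to H_2(G)$ is zero.
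\end{thm}

Section~\ref{s:prelim} collects preliminaries, and Theorem~\ref{thm:main} is proved in Section~\ref{s:main}. Section~\ref{s:affine} proves Theorem~\ref{thm:affine}. The examples in Section~\ref{s:examples} show that base points, and the exception $\ZZ_2*\ZZ_2$, cannot be removed from the statements. Section~\ref{s:plane} proves Theorem~\ref{thm:plane} and turns to Serre's question in $\PP^2$, which was answered in \cite{CE} for all curve orbifold groups outside an infinite family of hyperbolic triangle groups. We exclude that family.

\begin{cor}\label{cor:serre}
A curve orbifold group is the fundamental group of the complement of a curve in $\PP^2$ if and only if it is isomorphic to $\ZZ^2$ or to $\FF_s*\ZZ_p*\ZZ_q$, where $s\geq0$ and $p,q\geq1$ are coprime.
\end{cor}

\section{Preliminaries}\label{s:prelim}

\subsection{Finite covers and Hodge theory}\label{ss:hodge}
Let $p:\tU\to U$ be a finite regular cover with group $H$. It extends to a holomorphic map $\tX\to X$, where $\tX$ is a compact K\"ahler manifold and $\tX\setminus\tU$ is a simple normal crossings divisor \cite[Theorem 2.6 and its proof]{CE}. The group $H$ acts on the field of meromorphic functions $\cM(\tX)$, with fixed field $\cM(X)$.

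We use the following facts of mixed Hodge theory \cite{Deligne,PS}, which hold for K\"ahler compactifications \cite{Fujiki}. Global holomorphic $k$-forms with logarithmic poles along $\tX\setminus\tU$, called \emph{logarithmic forms}, are closed and inject into $H^k(\tU,\CC)$. Deligne's bigrading $H^k(\tU,\CC)=\bigoplus I^{i,j}$ is functorial and compatible with cup products. In degree one,
\begin{equation}\label{eq:H1}
H^1(\tU,\CC)=(I^{1,0}\oplus I^{1,1})\oplus I^{0,1},
\end{equation}
where the first summand is the space of logarithmic $1$-forms and $I^{0,1}=H^{0,1}(\tX)$. Since $H^1(\tX,\CC)$ injects into $H^1(\tU,\CC)$, a real class in $I^{0,1}$ is zero.

\begin{rem}
Fixing the compactification matters when $\chi(G)\geq0$. By a well-known example of Serre, $(\CC^*)^2$ is biholomorphic to an affine line bundle over an elliptic curve.
\end{rem}

\subsection{Curve orbifold groups}\label{ss:groups}
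We refer to \cite[Section 2.4]{CE} for the following facts. The groups with $\chi>0$ are the finite subgroups of $\PGL_2(\CC)$. The corresponding orbifolds are spherical triangle orbifolds, or have genus zero and at most two special points (punctures or multiple points). The orbifolds with $\chi=0$ are $\CC^*$, its quotient by $z\mapsto z^{-1}$, and five compact ones. Their groups are $\ZZ$, $\ZZ_2*\ZZ_2$, and five groups which are virtually $\ZZ^2$, called \emph{Euclidean}.

An infinite curve orbifold group $G$ has no non-trivial finite normal subgroup. It has a torsion-free normal subgroup $N$ of finite index, which is the fundamental group of an aspherical curve whose Euler characteristic has the sign of $\chi(G)$. In particular $N^{\ab}$ is free abelian of positive rank.

The second homology is as follows. The last two lines are Schur's, and the first two follow from the Mayer--Vietoris sequence.
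\[
\begin{array}{|l|c|}
\hline
G&H_2(G)\\\hline
\text{group of a non-compact orbifold}&0\\
\text{infinite group of a compact orbifold}&\ZZ\\
\text{finite cyclic, or dihedral of order $2n$ with $n$ odd}&0\\
\text{$A_4$, $S_4$, $A_5$, or dihedral of order $2n$ with $n$ even}&\ZZ_2\\\hline
\end{array}
\]

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a curve orbifold group with $\chi(\Gamma)<0$, and let $M\trianglelefteq\Gamma$ have infinite index. If $M^{\ab}$ is finitely generated, then $M$ is trivial.
\end{lemma}

\begin{proof}
View $\Gamma$ as a Fuchsian group. The quotient of the disc by $M$ is a non-compact orientable orbifold, so $M$ is a free product of cyclic groups. As $M^{\ab}$ is finitely generated, there are finitely many non-trivial factors, and $M$ is finitely generated. A finitely generated normal subgroup of infinite index in $\Gamma$ is trivial \cite[Lemma 2.31]{CE}.
\end{proof}

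\subsection{Pencils}\label{ss:pencils}
Let $F$ be a pencil with base locus $B$. Put $C=F(U\setminus B)$, and give each point of $C$ the greatest common divisor of the multiplicities of the components of its fiber in $U\setminus B$. If $\Phi\subset U\setminus B$ is a generic fiber, the sequence
\[
\pi_1(\Phi)\longrightarrow\pi_1(U)\xrightarrow{\ F_*\ }\pi_1^{\orb}(C)\longrightarrow1
\]
is exact \cite[Lemma 2.32]{CE}. Thus $R_F:=\ker F_*$ is finitely generated. We say that a homomorphism $\psi$ \emph{factors through} $F$ if $R_F\subset\ker\psi$. An epimorphism $\psi$ is realized by $F$ precisely when $R_F=\ker\psi$. By Stein factorization, every non-constant meromorphic map from $X$ to a curve is a pencil followed by a finite map.

\begin{rem}\label{rem:lift}
Let $N\trianglelefteq\pi_1^{\orb}(C)$ have finite index. Let $q:\overline D\to\overline C$ be the corresponding branched cover, and let $p:\tU\to U$ correspond to $F_*^{-1}(N)$. Away from $B$ and the multiple fibers, $p$ is the pullback of $q$. Normalizing the fiber product, we see that $F$ lifts to an equivariant meromorphic map $\tX\dashrightarrow\overline D$ which is holomorphic on $\tU\setminus p^{-1}(B)$ (compare \cite[Lemma 3.4]{CE}).
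\end{rem}

\begin{lemma}\label{lem:unique}
A homomorphism $\psi$ from $\pi_1(U)$ with infinite image factors through at most one pencil, and such a pencil has no base points.
\end{lemma}

\begin{proof}
Suppose that $\psi$ factors through $F$. Then $\Gamma=\pi_1^{\orb}(C)$ is infinite, so the orbifold $C$ is $\Omega/\Gamma$, where $\Omega$ is $\CC$ or the disc. Near a fiber of multiplicity $m$, the map $F$ is locally an $m$-th power. Hence $F$ lifts locally to $\Omega$, and $\Gamma$ permutes the local lifts simply transitively. If $\Delta\subset U$ is a ball, then $\Delta\setminus B$ is simply connected, so there is a lift $\Delta\setminus B\to\Omega$. It extends to $\Delta$ by Hartogs' theorem, with values in $\Omega$ by the maximum principle. Therefore $B=\emptyset$.

Suppose that $\psi$ also factors through $F'$, and let $\Phi'$ be a generic fiber of $F'$. Assume that $F|_{\Phi'}$ is not constant. Over the complement of a finite subset of $C$, it is then a locally trivial fibration whose fiber has finitely many components \cite[Theorem 2.5]{CE}. Hence $F_*(R_{F'})$ has finite index in $\Gamma$. This is impossible, because $\psi$ kills $R_{F'}$ and $R_F$ and has infinite image. So $F$ is constant on the generic fibers of $F'$. By symmetry, the two pencils coincide.
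\end{proof}

\subsection{Transcendental cycles}

\begin{lemma}\label{lem:T}
For every non-empty Zariski open set $U^\circ\subset U$, the image of $H_2(U^\circ)\to H_2(U)$ contains $T(U)$. For some $U^\circ$ it equals $T(U)$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_m$ be the components of codimension one of $U\setminus U^\circ$. Removing an analytic set of codimension at least two does not change $H_2(U)$, so we may assume that the $Z_i$ are smooth and that $U\setminus U^\circ$ is their disjoint union. The Thom isomorphism gives an exact sequence $H_2(U^\circ)\to H_2(U)\to\ZZ^m$, whose second map is intersection with the $Z_i$. This proves the first statement. For the second, remove finitely many prime divisors whose classes generate the group of divisor classes in $H^2(X,\ZZ)$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\psi:\pi_1(U)\to G$ factors through a pencil, then $\psi_*T(U)=0$.
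\end{prop}

\begin{proof}
Let $F$ be the pencil, let $C^\circ\subset C$ be an affine open set without multiple points, and let $U^\circ$ be its preimage in $U\setminus B$. The map $\pi_1(U^\circ)\to G$ factors through the free group $\pi_1(C^\circ)$. So $H_2(U^\circ)\to H_2(G)$ is zero, and Lemma~\ref{lem:T} applies.
\end{proof}

\section{Main Theorem}\label{s:main}

Throughout this section, $\psi:\pi_1(U)\to G$ is an epimorphism onto a curve orbifold group, with kernel $K$. No finiteness assumption is made on $K$ unless it is stated.

\subsection{Infinite groups}
Let $G$ be infinite. Fix a torsion-free normal subgroup $N$ of finite index, which we take to be the maximal infinite cyclic subgroup if $G$ is $\ZZ$ or $\ZZ_2*\ZZ_2$. Let $p:\tU\to U$ be the corresponding cover, with group $H=G/N$, and put
\[
V=\psi^*H^1(N,\CC)\subset H^1(\tU,\CC).
\]
As in \cite[Section 3]{CE}, we first find a map on $\tU$ and then descend it.

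\begin{lemma}\label{lem:descent}
Suppose that $V$ restricts to zero on the generic fiber of a pencil $f$ on $\tU$. Then $f$ is an admissible map $\tU\to D$, the group $H$ acts on $D$, and $f$ descends to an admissible map $F:U\to D/H$ through which $\psi$ factors.
\end{lemma}

\begin{proof}
Every homomorphism $N\to\CC$ vanishes on $\psi(R_f)$. Since $N^{\ab}$ is torsion-free, $\psi(R_f)\subset[N,N]$. So $\psi(R_f)$ is trivial if $N$ is abelian. Otherwise $\chi(N)<0$, and $\psi(R_f)$ is a finitely generated normal subgroup of infinite index in $N$, hence trivial by Lemma~\ref{lem:normal}. Thus $R_f\subset K$, and $f$ has no base points by Lemma~\ref{lem:unique}.

For $d\in H$, the group $R_{f\circ d}$ is a conjugate of $R_f$ in $\pi_1(U)$, so it also lies in $K$. By Lemma~\ref{lem:unique}, $f\circ d=d'\circ f$ for a unique automorphism $d'$ of $D$. This defines the action of $H$ and the map $F$, which is meromorphic on $X$ because $\cM(\tX)^H=\cM(X)$.

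A generic fiber of $F$ is finitely covered by a generic fiber of $f$. Hence it is connected, and $R_f$ has finite index in $R_F$. It follows that $\psi(R_F)$ is a finite normal subgroup of $G$, so it is trivial.
\end{proof}

The central step is the following factorization theorem for Euclidean groups. Case 1 of its proof is the logarithmic Castelnuovo--de Franchis argument, as in \cite{Arapura,Bauer,Catanese}. The point here is that it can be reached when the cup product is merely of type $(1,1)$, and that the only alternative is a map to an elliptic curve.

\begin{thm}\label{thm:euclid}
Let $G$ be Euclidean, and let $e\in H^2(U,\QQ)$ be the pullback of a generator of $H^2(G,\QQ)\cong\QQ$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ factors through an admissible map.
\item[(b)] $\psi_*T(U)=0$.
\item[(c)] $e$ is the restriction of a class in $H^{1,1}(X)$.
\end{enumerate}
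\end{thm}

\begin{proof}
Proposition~\ref{prop:necessary} gives (a)$\Rightarrow$(b). If (b) holds, the linear form $e$ on $H_2(U)$ vanishes on the common kernel of the divisor classes. So it is a rational combination of them, and (c) holds.

Assume (c). Let $\alpha,\beta\in H^1(\tU,\ZZ)$ be the pullback of a basis of $H^1(N,\ZZ)\cong\ZZ^2$. They form a basis of $V$. The restriction $H^2(G,\QQ)\to H^2(N,\QQ)$ is an injective map between lines, so $\alpha\cup\beta$ is a multiple of $p^*e$. It therefore comes from $H^{1,1}(\tX)$ and lies in $I^{1,1}$. Using \eqref{eq:H1}, write
\[
\alpha=a+a',\qquad\beta=b+b',
\]
where $a,b$ are logarithmic $1$-forms and $a',b'\in I^{0,1}$. The component of $\alpha\cup\beta$ in $\bigoplus_jI^{2,j}$ is $a\cup b$, so this class vanishes. Since logarithmic $2$-forms inject into cohomology, $a\wedge b=0$ as a form.

\emph{Case 1: $a$ and $b$ are linearly independent.} Then $b=\phi a$ for a non-constant $\phi\in\cM(\tX)$. Both forms are closed, so $d\phi\wedge a=0$. Let $f$ be the pencil given by the Stein factorization of $\phi$, and let $\Phi$ be its generic fiber. The forms $a$ and $b$ restrict to zero on $\Phi$. Hence $\alpha|_\Phi$ and $\beta|_\Phi$ are real classes in $I^{0,1}\subset H^1(\Phi,\CC)$, and they vanish.

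\emph{Case 2: $a$ and $b$ are linearly dependent.} The class $\alpha$ is real and non-zero, so $a\neq0$. Thus $b=\tau a$ with $\tau\in\CC$. The non-zero class $\beta-\tau\alpha$ lies in $I^{0,1}$, so $\tau$ is not real. Its conjugate $\beta-\bar\tau\alpha$ is the class of a holomorphic $1$-form $\omega$ on $\tX$. As $H_1(\tU)\to H_1(\tX)$ is onto, the periods of $\omega$ lie in the lattice $\ZZ+\bar\tau\ZZ$. Integration of $\omega$ gives a non-constant holomorphic map $\tX\to\CC/(\ZZ+\bar\tau\ZZ)$. Let $f$ be the associated pencil. The classes of $\omega$ and $\bar\omega$ span $V$ and vanish on the generic fiber of $f$.

In both cases Lemma~\ref{lem:descent} yields (a).
\end{proof}

The other infinite groups are handled by standard tools.

\begin{prop}\label{prop:other}
\leavevmode
\begin{enumerate}
\item If $\chi(G)<0$, then $\psi$ factors through an admissible map. In particular $\psi_*T(U)=0$.
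\item If $G$ is $\ZZ$ or $\ZZ_2*\ZZ_2$, and the class $\alpha$ of Theorem~\ref{thm:main}\,{\rm(2)} is that of a logarithmic form, then $\psi$ factors through an admissible map onto a non-compact curve.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\chi(N)<0$, we have $H^1(N,\CC_\xi)\neq0$ for every character $\xi$ of $N$. Inflation is injective in degree one, so the positive dimensional torus $\psi^*\Hom(N,\CC^*)$ lies in the characteristic variety $\{\xi\mid H^1(\tU,\CC_\xi)\neq0\}$. By Arapura's theorem \cite[Proposition V.1.7]{Arapura}, each positive dimensional component of this variety through $1$ has the form $f^*H^1(D,\CC^*)$ for an admissible map $f:\tU\to D$. Taking tangent spaces, we get $V\subset f^*H^1(D,\CC)$ for some such $f$. Now apply Lemma~\ref{lem:descent} and Proposition~\ref{prop:necessary}.

(2) Let $\omega$ be the logarithmic form. Its periods are integers, so $\phi=\exp(2\pi i\int\omega)$ is a non-constant holomorphic map $\tU\to\CC^*$ which is meromorphic on $\tX$. The form $\omega$ vanishes on the generic fiber of the associated pencil $f$, so Lemma~\ref{lem:descent} applies. The curve $D=f(\tU)$ has a non-constant map to $\CC^*$. Hence neither $D$ nor $D/H$ is compact.
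\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts {\rm(1)} and {\rm(2)}]
Suppose that an admissible map $F:U\to C$ realizes $\psi$. Then $K=R_F$ is finitely generated, and $\psi_*T(U)=0$ by Proposition~\ref{prop:necessary}. In part (2), the orbifold $C$ is $\CC^*$ or its quotient by $z\mapsto z^{-1}$. By Remark~\ref{rem:lift}, $F$ lifts to a map $f:\tU\to\CC^*$ which is meromorphic on $\tX$, and $\alpha$ is the class of $\pm df/(2\pi if)$.

Conversely, assume the stated conditions. By Theorem~\ref{thm:euclid} and Proposition~\ref{prop:other}, there are an admissible map $F:U\to C$ and an epimorphism $\theta$ from $\Gamma=\pi_1^{\orb}(C)$ onto $G$ with $\psi=\theta\circ F_*$. In part (2) the curve $C$ is not compact. The group $\ker\theta=F_*(K)$ has infinite index and finitely generated abelianization. If $\chi(\Gamma)<0$, it is trivial by Lemma~\ref{lem:normal}.

Otherwise $\chi(\Gamma)=0$, so $\Gamma$ is virtually $\ZZ^j$, where $j=2$ if $C$ is compact and $j=1$ if not. Its quotient $G$ is virtually $\ZZ^k$ with $1\leq k\leq j$. In part (1) we have $k=2$, and in part (2) we have $j=1$. In both cases $k=j$, so $\ker\theta$ is a finite normal subgroup of $\Gamma$, and it is again trivial.

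Thus $F$ realizes $\psi$. Uniqueness follows from Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Finite groups}\label{ss:finite}
Now let $G$ be finite. Let $p:\tU\to U$ be the $G$-cover defined by $\psi$, and put $L=\cM(\tX)$. For an embedding $\rho:G\to\PGL_2(\CC)$ we have $P_\rho=(\tU\times\PP^1)/G$, so sections of $P_\rho$ correspond to $\rho$-equivariant maps $\tU\to\PP^1$.

Choose lifts $A_g\in\SL_2(\CC)$ of the elements $\rho(g)$, and write $A_gA_h=c_\rho(g,h)A_{gh}$ with $c_\rho(g,h)=\pm1$. The class of $c_\rho$ generates $H^2(G,\CC^*)=\Hom(H_2(G),\CC^*)$. Indeed, if this group is not zero, it has order two and $G$ contains $\ZZ_2\times\ZZ_2$. The lifts of two generators of this subgroup anticommute, so $c_\rho$ is not a coboundary.

\begin{lemma}\label{lem:equivariant}
Let $f:\tX\dashrightarrow\PP^1$ be a $\rho$-equivariant pencil. Suppose that every $t\in\PP^1$ is the image of a point of $\tU$ at which $f$ is a holomorphic submersion. Then the induced map $F:X\dashrightarrow\PP^1/G$ is a pencil which realizes $\psi$. Its base locus is the image of that of $f$.
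\end{lemma}

\begin{proof}
Let $q:\PP^1\to\PP^1/G$ be the quotient map, so that $F\circ p=q\circ f$. The statement on base loci holds because $p$ is \'etale and $q$ is finite. A generic fiber of $F$ is the image of a fiber of $f$, so it is irreducible. If $G_t$ is the stabilizer of $t$, then
\[
p^*F^*(q(t))=|G_t|\sum_{t'\in Gt}f^*(t').
\]
Each $f^*(t')$ has a component of multiplicity one in $\tU$. Hence $F$ is onto, and the multiplicity at $q(t)$ is exactly $|G_t|$. So the orbifold of $F$ is the quotient orbifold $\PP^1/G$, whose group is $G$. Away from the base locus and the multiple fibers, $f$ identifies $p$ with the pullback of $q$. Therefore $\ker F_*=K$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $U$ be quasi-projective and suppose that $\psi_*H_2(U)=0$. Then $P_\rho\cong\PP(E)$ for an algebraic vector bundle $E$ which becomes trivial on a finite \'etale cover of $U$.
\end{lemma}

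\begin{proof}
Let $\mu\subset\CC^*$ be the group of roots of unity. It is divisible, so $H^2(\pi_1(U),\mu)=\Hom(H_2(\pi_1(U)),\mu)$. By Hopf's theorem $H_2(U)\to H_2(\pi_1(U))$ is onto, so the pullback of $c_\rho$ vanishes in this group. Hence $\rho\circ\psi$ lifts to a representation in $\GL_2(\CC)$ with values in $\bigcup_g\mu A_g$. Its image is finitely generated and has a subgroup of finite index contained in $\mu$, so it is finite. Take for $E$ the associated vector bundle.
\end{proof}

Recall that the algebraic dimension $a(X)$ is the transcendence degree of $\cM(X)$. The next result contains Theorem~\ref{thm:main}\,(3).

\begin{thm}\label{thm:finite}
Let $G$ be finite and $a(X)\geq2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ is realized by a pencil.
\item[(b)] $G$ acts faithfully on $L$, and the map $H^2(G,\CC^*)\to H^2(G,L^*)$ is zero.
\item[(c)] $\psi$ is realized by infinitely many pencils.
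\end{enumerate}
If $X$ is projective, they are also equivalent to $\psi_*T(U)=0$.
\end{thm}

\begin{proof}
Given $\rho$, define semilinear operators on $L^2$ by $\sigma_g(v)=A_g\,(v\circ g^{-1})$. They satisfy $\sigma_g\sigma_h=c_\rho(g,h)\sigma_{gh}$. A non-zero $v\in L^2$ defines a $\rho$-equivariant meromorphic map $[v]:\tX\dashrightarrow\PP^1$ exactly when $\sigma_g(v)=\lambda_gv$ for some elements $\lambda_g\in L^*$. In that case
\begin{equation}\label{eq:coboundary}
c_\rho(g,h)=\lambda_g\,g(\lambda_h)\,\lambda_{gh}^{-1},
\end{equation}
so $H^2(G,\CC^*)\to H^2(G,L^*)$ is zero.

(a)$\Rightarrow$(b). The orbifold of the pencil has finite group $G$. By the list in Section~\ref{ss:groups} and the Riemann--Hurwitz formula, the associated $G$-cover of $\overline C$ is $\PP^1$. Remark~\ref{rem:lift} gives a non-constant meromorphic map $\tX\dashrightarrow\PP^1$ which is equivariant for some embedding $\rho$. Hence $G$ acts faithfully on $L$, and \eqref{eq:coboundary} holds.

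(b)$\Rightarrow$(c). Fix any $\rho$, and choose elements $\lambda_g\in L^*$ satisfying \eqref{eq:coboundary}. Then $g\mapsto\lambda_g^{-1}\sigma_g$ is a semilinear action of $G=\operatorname{Gal}(L/\cM(X))$ on $L^2$. By Galois descent, $L^2$ has an $L$-basis $e_1,e_2$ of invariant vectors. Choose algebraically independent functions $u_1,u_2\in\cM(X)$, viewed as elements of $L$. Let $x\in\tU$ be a point at which all of these are holomorphic, $e_1(x),e_2(x)$ are independent, and $du_1\wedge du_2\neq0$. Such points form a dense Zariski open set. The vector
\[
v=(u_1-u_1(x))\,e_1+(u_2-u_2(x))\,e_2
\]
is invariant, so $f=[v]$ is equivariant. The two entries of $v$ vanish at $x$ and have independent differentials there. Thus $f=[z_1:z_2]$ in suitable coordinates on a ball $\Delta$ centered at $x$.

On $\Delta\setminus\{z_1=z_2=0\}$, the map $f$ is a submersion onto $\PP^1$ with connected fibers. Write $f=\nu\circ f'$, where $f'$ is a pencil and $\nu$ is finite. Then $f'$ is constant on these local fibers, so it defines a section of $\nu$. Hence $\nu$ is an isomorphism and $f$ is a pencil. By Lemma~\ref{lem:equivariant}, it induces a pencil which realizes $\psi$ and has $p(x)$ as a base point. Finitely many base loci cannot contain all the possible points $p(x)$, so (c) follows.

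The implication (c)$\Rightarrow$(a) is clear, and (a) implies $\psi_*T(U)=0$ by Proposition~\ref{prop:necessary}. Finally, let $X$ be projective and $\psi_*T(U)=0$. Then $\tU$ is quasi-projective, so $G$ acts faithfully on $L$. By Lemma~\ref{lem:T}, the map $H_2(U^\circ)\to H_2(G)$ is zero for some $U^\circ$. By Lemma~\ref{lem:flat} applied to $U^\circ$, the bundle $P_\rho$ has a rational section. This gives \eqref{eq:coboundary}, and hence (b).
\end{proof}

\begin{rem}\label{rem:small}
The case $a(X)\leq1$ is immediate. If $a(X)=0$ there are no pencils. If $a(X)=1$ there is exactly one, the algebraic reduction $F$ of $X$, and $\psi$ is realized by a pencil if and only if $K=R_F$. The counterexamples for finite groups in \cite[Examples 4.4 and 4.5]{CE} are of this kind, since $U$ is a curve in them.
\end{rem}

\section{The realizability problem for finite groups on affine varieties}\label{s:affine}

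We keep the notation of Section~\ref{ss:finite}, with $U$ smooth affine of dimension at least $2$. All bundles and sections are algebraic, and $\PP(E)$ is the bundle of lines in $E$. The proof of Theorem~\ref{thm:finite} used a base point to control all the fibers at once. Here a hypersurface along which we fix $1$-jets plays that role.

Suppose that $P_\rho$ has a section. Its image is a divisor of degree one on the fibers, so $P_\rho=\PP(E)$, and the section is a line subbundle of $E$. After twisting $E$, we may assume that it has a nowhere vanishing section. The trivialization of $p^*P_\rho$ comes from an isomorphism $p^*E\cong\cL\otimes\CC^2$, where $\cL$ is a line bundle on $\tU$. For $t\in\PP^1$, a linear form on $\CC^2$ with kernel $t$ gives a surjection $\ell_t:p^*E\to\cL$.

Each nowhere vanishing section $s$ of $E$ defines an equivariant morphism $f_s:\tU\to\PP^1$, whose fiber over $t$ is the zero scheme of $\ell_t(s)$. For a non-zero $h\in\cO(U)$, consider the constructible set
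\[
S(s,h)=\{f_s(x)\mid x\in\tU,\ h(p(x))=0,\ d_xf_s\neq0\}\subset\PP^1.
\]
Since $U$ is affine, $E=\cO s\oplus M$ for some line subbundle $M$. For every $b\in H^0(U,M)$, the section $s+h^2b$ is nowhere vanishing. It has the same $1$-jet as $s$ along $\{h=0\}$, so
\begin{equation}\label{eq:jets}
S(s+h^2b,h)=S(s,h).
\end{equation}

\begin{lemma}\label{lem:allvalues}
There is a pair $(s,h)$ with $S(s,h)=\PP^1$.
\end{lemma}

\begin{proof}
We claim that, given $(s,h)$ and $t\in\PP^1$, there is a pair $(s',h')$ such that $S(s',h')$ is cofinite and contains $S(s,h)\cup\{t\}$. Starting from $h=1$, finitely many applications of the claim prove the lemma.

Choose $x\in\tU$ with $h(p(x))\neq0$. The complements of $\cO s$ in $E$ are the graphs of the homomorphisms from a fixed complement to $\cO s$. As $U$ is affine, their fibers at $p(x)$ run through all lines other than the one spanned by $s$. So we may choose $M$ such that $\ell_t|_{p^*M}$ does not vanish at $x$.

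Sections of $M$ have arbitrary $1$-jets at $p(x)$, and $p$ is \'etale. Hence there is a section $s'=s+h^2b$ such that $\ell_t(s')$ vanishes at $x$ with non-zero differential. This means that $f_{s'}(x)=t$ and $d_xf_{s'}\neq0$. Since $\dim U\geq2$, there is $g\in\cO(U)$ vanishing at $p(x)$ such that $d_x(g\circ p)$ and $d_xf_{s'}$ are independent. Put $h'=hg$. Then $S(s',h')$ contains $S(s,h)$ by \eqref{eq:jets}. It also contains a neighborhood of $t$, so it is cofinite.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $S(s,h)=\PP^1$ and $E=\cO s\oplus M$. Let $W\subset H^0(U,M)$ be a finite dimensional subspace which generates $M$ and defines an embedding of $U$ in a projective space. Then, for all $b$ in a dense Zariski open subset of $W$, the generic fiber of $f_{s+h^2b}$ is irreducible.
\end{lemma}

\begin{proof}
Let $Z=\{h\circ p=0\}\subset\tU$. For all but finitely many $t$, the restriction $\ell_t|_{p^*M}$ is not identically zero and $f_s^{-1}(t)$ contains no component of $Z$. Fix such a $t$, and consider the linear system on $\tU$ spanned by $\ell_t(s)$ and $\ell_t(h^2W)$.

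The sections $s$ and $h^2W$ generate $p^*E$ outside $Z$. So the base locus of the system is contained in $Z\cap f_s^{-1}(t)$, which has codimension at least two. The ratios of sections in the system include the pullbacks of all ratios of elements of $W$. Hence the associated rational map has image of dimension $\dim U\geq2$. By Bertini's irreducibility theorem \cite[Theorem 3.3.1]{Lazarsfeld}, the generic member is irreducible outside the base locus, and therefore irreducible. Thus $f_{s+h^2b}^{-1}(t)$ is irreducible for generic $b\in W$.

The set of pairs $(b,t)\in W\times\PP^1$ for which this fiber is irreducible is constructible. We have shown that it is dense, so it contains a dense Zariski open set. The lemma follows.
\end{proof}

We need two results on vector bundles over a smooth complex affine variety $U$.
\begin{itemize}
\item If $\dim U$ is $2$ or $3$, a rank two bundle $E$ with $c_2(E)=0$ in $\CH^2(U)$ is isomorphic to $\cO\oplus\det E$. For surfaces see \cite{MurthySwan,Murthy}. On threefolds, rank two bundles are determined by their Chern classes \cite[Theorem 1]{AsokFasel}.
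\item If $\dim U=2$, then $\CH^2(U)$ is torsion-free. This is a consequence of Roitman's theorem; see \cite{Murthy,Krishna}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Clearly (b) implies (a). If (a) holds, the equivariant map to $\PP^1$ provided by Remark~\ref{rem:lift}, as in the proof of Theorem~\ref{thm:finite}, is a morphism on $\tU$. This gives (c).

Assume (c). Choose $(s,h)$ by Lemma~\ref{lem:allvalues}, and then $M$ and $W$ as in Lemma~\ref{lem:bertini}. Since $U$ is affine, $W$ exists and can be taken of arbitrarily large dimension. By \eqref{eq:jets} and Lemmas~\ref{lem:bertini} and~\ref{lem:equivariant}, for generic $b\in W$ the morphism $f_{s+h^2b}$ induces an admissible map which realizes $\psi$. Suppose that $b$ and $b'$ give the same pencil. Then $f_{s+h^2b}$ and $f_{s+h^2b'}$ have the same generic fibers, so they differ by an automorphism of $\PP^1$. They agree on $\{h\circ p=0\}$, where they take every value, so this automorphism is the identity. Hence $b=b'$, which proves (b).

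Under (c) we found a bundle $E$ with a nowhere vanishing section, so $c_2(E)=0$ and (d) holds. If $\dim U\leq3$, the first result quoted above gives (d)$\Rightarrow$(c).

If $G$ is cyclic, it fixes a point of $\PP^1$, which gives a section of $P_\rho$. Finally, let $\dim U=2$ and $\psi_*H_2(U)=0$, and take $E$ as in Lemma~\ref{lem:flat}. By the projection formula, $c_2(E)$ is killed by the degree of a cover which trivializes $E$. Since $\CH^2(U)$ is torsion-free, (d) holds.
\end{proof}

\section{Examples}\label{s:examples}

\begin{exam}[Base points are not detected by topology or by cycles]\label{ex:jouanolou}
Let $G$ be finite cyclic, and let $Y$ be the quotient of a smooth complete intersection of dimension at least $3$ by a free action of $G$ \cite{Serre-top}. Then $\pi_1(Y)=G$ and $b_2(Y)=1$, so $Y$ has no non-constant morphism to a curve. The identity of $G$ is therefore realized by infinitely many pencils on $Y$, but by no admissible map.

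By Jouanolou's construction \cite{Jouanolou}, there is an affine space bundle $Y'\to Y$ with $Y'$ affine. It is a homotopy equivalence, and it induces isomorphisms of mixed Hodge structures and of Chow groups. Yet the identity of $G$ is realized by admissible maps on $Y'$, by Theorem~\ref{thm:affine}.
\end{exam}

\begin{exam}[Both obstructions occur on affine varieties]\label{ex:homogeneous}
Let $G$ be a finite curve orbifold group, embed it in some $\GL_k(\CC)$, and put
\[
U=\GL_{k+2}(\CC)/(G\times\GL_2(\CC)).
\]
This variety is affine, because the subgroup is reductive. Its universal cover has the homotopy type of a $4$-connected Stiefel manifold. Thus $\pi_1(U)=G$, and $U$ has the homology and cohomology of $G$ in degrees at most $4$. Since $H_2(U)$ is finite, $T(U)=H_2(G)$. Let $\psi$ be the identity. If $H_2(G)\neq0$, no pencil realizes $\psi$.

Now let $G$ be dihedral of order $2n$, with $n\geq3$ odd. Then $\psi$ is realized by pencils, but by no admissible map. Indeed, every $\rho$ is the projectivization of a representation whose restriction to $\ZZ_n$ is $\xi\oplus\xi^{-1}$, with $\xi$ faithful. Let $E$ be the associated bundle. If $P_\rho$ had a section, $c_2(E)\in H^4(U,\ZZ)$ would be a product of two classes in $H^2(U,\ZZ)\cong\ZZ_2$, so it would be killed by $2$. But its restriction to $H^4(\ZZ_n,\ZZ)$ is $-c_1(\xi)^2$, which has order $n$.
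\end{exam}

Together with Theorems~\ref{thm:main} and~\ref{thm:affine}, this determines the finite groups for which realization is unconditional in dimension at least two. For pencils on quasi-projective varieties, they are the cyclic groups and the dihedral groups of order $2n$ with $n$ odd. For admissible maps on affine varieties, they are the cyclic groups.

\begin{exam}[$\ZZ_2*\ZZ_2$ is an exception even in the plane]\label{ex:dihedral}
Consider the rational function
\[
F(x,y)=x^5-5x+\frac{(x^4-1)^2}{y}.
\]
For each $a$ with $a^4=1$, the polynomial $x^5-5x+4a$ is divisible by $(x-a)^2$. Hence $F+4a=(x-a)^2g_a/y$ for a polynomial $g_a$ with $g_a(a,0)\neq0$. Let $U$ be the complement in $\CC^2$ of the four curves $\{g_a=0\}$. It is the complement of a curve in $\PP^2$.

The indeterminacy points of $F$ in $\CC^2$ are the points $(a,0)$, and $(a,0)$ lies on $\{g_{a'}=0\}$ for $a'\neq a$. So $F:U\to\PP^1$ is a morphism. Its fiber over $-4a$ is twice a dense open subset of the line $x=a$. Its fiber over $\infty$ is a dense open subset of the line $y=0$, with multiplicity one. Every other fiber is a dense open subset of the reduced irreducible curve $y(t-x^5+5x)=(x^4-1)^2$. Thus $F$ is admissible, with orbifold $\PP^1_{(2,2,2,2)}$ and group $\ZZ^2\rtimes\{\pm1\}$.

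As in \cite[Example 4.3]{CE}, compose $F_*$ with a projection onto $\ZZ\rtimes\{\pm1\}=\ZZ_2*\ZZ_2$. The resulting epimorphism $\psi$ has finitely generated kernel $K$, because $K/R_F\cong\ZZ$. Also $H_2(\ZZ_2*\ZZ_2)=0$. However, $F$ is the only pencil through which $\psi$ factors, by Lemma~\ref{lem:unique}, and $K\neq R_F$. So $\psi$ is not realized.
\end{exam}

\section{Plane curve complements and Serre's question in $\PP^2$}\label{s:plane}

Let $\cC\subset\PP^2$ be a curve and $U=\PP^2\setminus\cC$. The class of a line is torsion in $H^2(U,\ZZ)$, so $T(U)=H_2(U)$. By Hopf's theorem, this group surjects onto $H_2(\pi_1(U))$. Therefore
\begin{equation}\label{eq:plane}
\psi_*T(U)=0\iff\psi_*H_2(U)=0\iff H_2(\pi_1(U))\to H_2(G)\text{ is zero}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Necessity follows from Proposition~\ref{prop:necessary} and \eqref{eq:plane}. For sufficiency, apply \eqref{eq:plane} together with Theorem~\ref{thm:main}\,(1) if $G$ is infinite and not cyclic, and together with the last statement of Theorem~\ref{thm:affine} if $G$ is finite. If $G=\ZZ$, note that $H^{0,1}(\PP^2)=0$. By \eqref{eq:H1}, every class in $H^1(U,\CC)$ is then logarithmic, so Theorem~\ref{thm:main}\,(2) applies.
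\end{proof}

\begin{cor}\label{cor:cuspidal}
If $\cC$ is a rational cuspidal curve, every epimorphism with finitely generated kernel from $\pi_1(\PP^2\setminus\cC)$ onto a curve orbifold group is realized by an admissible map.
\end{cor}

\begin{proof}
The curve $\cC$ is irreducible, so $H_1(U)$ is finite cyclic, and $\ZZ_2*\ZZ_2$ is not a quotient of $\pi_1(U)$. The curve is homeomorphic to a sphere, so the affine surface $U$ has Euler characteristic $1$ and $b_2(U)=0$. The second homology of a smooth affine surface is free. Hence $H_2(U)=0$, and Theorem~\ref{thm:plane} applies.
\end{proof}

For instance, two realizations of the epimorphism from the group of the tricuspidal quartic onto the dihedral group of order $6$ are exhibited in \cite[Example 4.6]{CE}. By Theorem~\ref{thm:affine}, there are families of realizations with arbitrarily many parameters.

\begin{prop}\label{prop:retract}
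Let $G$ be the group of a compact orbifold with $\chi(G)<0$. Every epimorphism $\pi_1(\PP^2\setminus\cC)\to G$ induces the zero map on $H_2$. In particular, $G$ is not a retract of $\pi_1(\PP^2\setminus\cC)$, and so it is not isomorphic to it.
\end{prop}

\begin{proof}
The first statement follows from Proposition~\ref{prop:other}\,(1) and \eqref{eq:plane}. A retraction would induce a surjection onto $H_2(G)\cong\ZZ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:serre}]
By \cite[Theorem 6.1 and Corollary 6.5]{CE}, which rely on \cite{CE0} for non-compact orbifolds, the listed groups occur, and any other curve orbifold group which occurs is a hyperbolic triangle group. Proposition~\ref{prop:retract} excludes all of these.
\end{proof}

\end{document}
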